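\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\MMM}{{\mathscr M}}
\newcommand{\SSS}{{\mathscr S}}
\newcommand{\EEE}{{\mathscr E}}
\newcommand{\TTT}{{\mathscr T}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\ii}{{\mathrm i}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}

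\begin{document}

\title{Toric modular forms and special values of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11F11, 11F67, 11G40}
\keywords{Toric modular forms, Eisenstein series, Manin symbols, winding element}

\begin{abstract}
Borisov and Gunnells proved that, modulo Eisenstein series, the weight two toric forms on $\Gamma_1(l)$ span the cusp forms of analytic rank zero. We determine the Eisenstein part at every level. We also refine their theorem over the integers, where toric forms detect the values $L(f,1)$ themselves. For prime $l$ we describe the lattice generated by products of integral weight one Eisenstein series and prove an exact index formula. When $L(J_1(l),1)\neq0$, the index is the order of the Tate--Shafarevich group predicted by Birch and Swinnerton-Dyer, with no primes excluded.
\end{abstract}
\maketitle

\section{Introduction}

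\subsection{}
Fix an integer $l\geq5$, and write $\MMM(l)=\SSS(l)\oplus\EEE(l)$ for the decomposition of the weight two forms on $\Gamma_1(l)$ into cusp forms and Eisenstein series. Let $\delta_a$ be the characteristic function of $a\bmod l$. For $a\not\equiv0$, the series
\[
t_a=\frac12-\Bigl\{\frac al\Bigr\}+\sum_{m,k\geq1}\bigl(\delta_a(k)-\delta_{-a}(k)\bigr)q^{mk}
\]
is an Eisenstein series of weight one. We put $t_0=0$. The products $t_at_b$ span the space $\TTT(l)$ of weight two \emph{toric forms} \cite{BG1}.

Let $\SSS^0(l)$ be the span of the lifts of the newforms $f$ with $L(f,1)\neq0$, and let $\SSS^{>0}(l)$ be the span of the lifts of the other newforms. Borisov and Gunnells \cite[Theorem 4.11]{BG2} showed that $\TTT(l)$ is the direct sum of $\SSS^0(l)$ and some subspace of $\EEE(l)$. They asked which subspace this is, and observed that it has codimension one when $l=25$ (see \cite[Remark 4.13]{BG2} and \cite{BG3}).

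\subsection{}
We sharpen their theorem in three steps.

The first answers their question. The condition $L(f,1)\neq0$ governs Eisenstein series as well as cusp forms, and this determines $\TTT(l)$ for every $l$ (Theorem~\ref{complete}).

The second replaces the nonvanishing of $L(f,1)$ by its value. At every level, the products $t_at_b$ with $\gcd(a,b,l)=1$ generate a lattice of differentials on the analytic rank zero part $A$ of the Jacobian $J_1(l)$. We compute the real volume of $A$ with respect to this lattice (Theorem~\ref{volume}).

The third is our main result. Let $l$ be prime, and let $\Lambda$ be the group generated by products of two weight one Eisenstein series on $\Gamma_1(l)$ with integer coefficients. We determine $\Lambda$ inside the lattice $\MMM_\ZZ$ of all integral forms (Theorem~\ref{structure}), which gives a version of the Borisov--Gunnells theorem in every characteristic. We then prove (Theorem~\ref{main}) that
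\[
[\MMM_\ZZ:\Lambda\oplus\SSS^{>0}_\ZZ]=h^2\,\frac{|L(A,1)|}{\Omega}.
\]
Here $h$ is the order of the group generated by differences of rational cusps, and $\Omega$ is a real period. When $A=J_1(l)$, the right side is the conjectural order of the Tate--Shafarevich group. The formula thus resembles Kummer's formula for the index of the cyclotomic units.

\subsection{}
In \S\ref{eis} we treat the Eisenstein series by evaluating toric forms at the cusps. In \S\ref{diff} we recall the identity of \cite{BG2} that relates toric forms to Manin symbols, and deduce the volume formula from it by computing a determinant. In \S\ref{prime} we specialize to prime level, find the cuspidal projection of $\Lambda$, and show that $\Lambda$ contains every integral Eisenstein series. In \S\ref{index} we count the congruences between cusp forms and Eisenstein series and obtain the index.

Products of Eisenstein series have been studied further by Khuri-Makdisi \cite{KhM}, Dickson and Neururer \cite{DN}, and Raum and Xia \cite{RX}, and from the viewpoint of theta lifts by Branchereau \cite{Br}. Those spanning theorems concern vector spaces rather than lattices.

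We borrow several ideas. The winding homomorphism is due to Mazur \cite{Mazur}. The expression of $L(A,1)/\Omega$ as an index of lattices of modular symbols goes back to Agashe, Merel and Stein; see \cite{AS}. Eisenstein congruences on $\Gamma_1(l)$ were studied, away from $2$, by Ohta \cite{Ohta}. The proof of Lemma~\ref{atl} adapts a trace argument of Serre \cite{Serre}.

\section{Toric Eisenstein series}\label{eis}

\subsection{}
Put $\zeta=e^{2\pi\ii/l}$. The forms
\[
s_a=-\sum_{b\bmod l}\zeta^{ab}t_b=\frac1{2\pi\ii}\,\partial_z\log\vartheta(a/l,\tau),\qquad a\not\equiv0,
\]
have the same span as the $t_a$, and
\begin{equation}\label{fricke}
\tau^{-1}t_a(-1/\tau)=\pm l^{-1}s_a(\tau/l).
\end{equation}
We use the following results.

\begin{theorem}\label{known}
\cite[Theorems 3.3 and 4.11, Proposition 3.9]{BG2}
\begin{enumerate}
\item $\TTT(l)$ is Hecke stable, and $F(r\tau)\in\TTT(rl)$ whenever $F\in\TTT(l)$.
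\item $\TTT(l)=\SSS^0(l)\oplus(\TTT(l)\cap\EEE(l))$.
\item If $\phi$ is an even function on $\ZZ/l\ZZ$, then $\sum k\phi(k)q^{mk}$ and $\sum m\phi(k)q^{mk}$ lie in $\TTT(l)+\CC+\CC E_2$.
\end{enumerate}
\end{theorem}

\subsection{}
Let $\chi,\psi$ be primitive characters of conductors $u,v$, with $\chi\psi$ even. Consider the Eisenstein series
\[
E_{\chi,\psi}=\text{constant}+\sum_{m,k\geq1}\chi(m)\psi(k)\,k\,q^{mk}.
\]
Let $\EEE_{\chi,\psi}(l)$ be the space of modular forms in the span of the $E_{\chi,\psi}(r\tau)$ with $ruv\mid l$. This is the whole span unless $\chi=\psi=1$. These spaces are the eigenspaces in $\EEE(l)$ of the operators $T_p$, $p\nmid l$. The $L$-function of $E_{\chi,\psi}$ is $L(\chi,s)L(\psi,s-1)$. It vanishes at $s=1$ exactly when $\chi$ and $\psi$ are both even and nontrivial.

For $\gamma\in SL_2(\ZZ)$ with bottom row $(c,d)$, the \emph{value} of a form $F$ at $\gamma\infty$ is the constant term of $F|\gamma$. Put $g=\gcd(c,l)$ and $c=gc'$. The cusps with a given $g$ correspond to the pairs
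\[
\pm(c',d)\in(\ZZ/(l/g)\ZZ)^\times\times(\ZZ/g\ZZ)^\times .
\]
We say that a function on the cusps has \emph{type} $(\chi,\psi)$ if for each $g$ it is a multiple of $\chi(c')\psi(d)$, the multiple being zero unless $u\mid l/g$ and $v\mid g$. Every function on the cusps is uniquely a sum of functions of distinct types.

\begin{lemma}\label{values}
The values of a form in $\EEE_{\chi,\psi}(l)$ have type $(\chi,\psi)$. The value of $s_a$ is $\{agc'/l\}-\frac12$ if $l\nmid ag$, and is $\frac1{2\ii}\cot(\pi ad/l)$ if $l\mid ag$.
\end{lemma}

\begin{proof}
Up to a scalar, $E_{\chi,\psi}(r\tau)$ is the Hecke-regularized sum of $\chi(i)\bar\psi(j)(ivr\tau+j)^{-2}$. Let $a'$ be the upper left entry of $\gamma$, and put $w=\gcd(c,vr)=\gcd(g,vr)$. The terms that contribute to the value are those for which $(i,j)$ is a multiple of $(c/w,-a'vr/w)$. So the value is $\chi(c/w)\bar\psi(a'vr/w)$ times a constant depending only on $g$. If it is nonzero, then $c/w$ is prime to $u$ and $vr/w$ is prime to $v$. This forces $u\mid l/g$ and $v\mid g$. Since $a'd\equiv1\bmod g$, the first claim follows.

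The transformation law of $\vartheta$ gives
\[
s_a|\gamma=x+\frac1{2\pi\ii}\,\partial_z\log\vartheta(x\tau+y,\tau),\qquad (x,y)=(ac/l,\,ad/l).
\]
The second claim now follows from the product formula for $\vartheta$.
\end{proof}

\begin{theorem}\label{complete}
For every $l\geq5$,
\[
\TTT(l)=\SSS^0(l)\oplus\bigoplus\EEE_{\chi,\psi}(l),
\]
where the sum is over the pairs for which $L(E_{\chi,\psi},s)$ does not vanish at $s=1$. If $\varphi_+(g)$ is the order of $(\ZZ/g\ZZ)^\times/\pm1$, then the toric Eisenstein series have codimension
\[
\sum_{g\mid l}\bigl(\varphi_+(g)-1\bigr)\bigl(\varphi_+(l/g)-1\bigr)
\]
in $\EEE(l)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{known}, the space $\TTT(l)\cap\EEE(l)$ is the sum of its intersections with the $\EEE_{\chi,\psi}(l)$. An Eisenstein series is determined by its values. So by Lemma~\ref{values}, $\TTT(l)\cap\EEE_{\chi,\psi}(l)$ is nonzero if and only if the values of some $s_as_b$ have a nonzero component of type $(\chi,\psi)$.

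For fixed $g$, the value of $s_a$ is an odd function of $c'$ alone or an odd function of $d$ alone. Hence the value of $s_as_b$ is independent of one of the two variables, or else is odd in each. It therefore has no component with $\chi,\psi$ both even and nontrivial.

Suppose $\chi$ and $\psi$ are odd. Take first $l=uv$, so that $\EEE_{\chi,\psi}(l)$ is a line. At the cusps with $g=v$, the value of $s_1s_u$ is
\[
\bigl(\{c'/u\}-\tfrac12\bigr)\cdot\tfrac1{2\ii}\cot(\pi d/v).
\]
Its component of type $(\chi,\psi)$ is a nonzero multiple of $L(\bar\chi,0)L(\bar\psi,1)$, which is not zero. Thus $E_{\chi,\psi}$ is toric, and so are all of its lifts.

Finally, suppose $\chi$ or $\psi$ is trivial. By Theorem~\ref{known}(3), any form in $\EEE_{\chi,\psi}(l)$ differs from a toric form by an element of $\CC+\CC E_2$. That element is modular of weight two, so it is zero.

The values of Eisenstein series are constrained only by the residue theorem, which involves only the type $(1,1)$. Counting pairs of nontrivial even characters for each $g$ gives the codimension.
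\end{proof}

For $l=25$ the missing series is $E_{\chi,\chi}$, with $\chi$ the quadratic character modulo $5$.

\section{Toric differentials}\label{diff}

\subsection{}
Let $X$ be the model of $X_1(l)$ over $\QQ$ whose functions have rational $q$-expansions at $\infty$. The Fricke involution identifies it with the usual model. Let $J$ be its Jacobian. A subscript $\ZZ$ or $\RR$ on a space of forms restricts all the coefficients $a_j$, $j\geq0$, at $\infty$ to that ring. We write $\overline F$ for the projection of a form $F$ to $\SSS(l)$ along $\EEE(l)$.

Put $H=H_1(X,\ZZ)$, and let $H^+$ be the part fixed by complex conjugation $\tau\mapsto-\bar\tau$. Let $\widetilde H$ be the integral homology relative to the cusps. It is generated by the Manin symbols $(a,b)$ with $\gcd(a,b,l)=1$. Here $(a,b)$ is the path from $\gamma0$ to $\gamma\infty$, for any $\gamma$ with bottom row $(a,b)\bmod l$.

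By the Manin--Drinfeld theorem, each $x\in\widetilde H$ has the same periods on cusp forms as a unique $x^\circ\in H\otimes\QQ$. The \emph{winding element} $e\in H^+\otimes\QQ$ is the class obtained in this way from the path from $\infty$ to $0$. Thus $\int_eF\,dq/q=L(F,1)$ for $F\in\SSS(l)$. Following \cite{BG2}, put
\[
\rho(F)=\sum_{j\geq1}L(F|T_j,1)\,q^j .
\]

\begin{theorem}\label{key}
\cite{BG2} There is a homomorphism $\mu\colon\widetilde H\to\SSS(l)$ with $\mu(a,b)=\overline{t_at_b}$. With the appropriate sign convention for the intersection product,
\[
\mu(x)=\sum_{j\geq1}(x^\circ\cdot T_je)\,q^j .
\]
\end{theorem}

This is a restatement of \cite[Theorems 3.16 and 4.8]{BG2}. The first of these implies that $\mu$ kills the Eisenstein part of $\widetilde H\otimes\QQ$. Both sides of the formula vanish on $H^+$. If $x\in H\otimes\CC$ is anti-invariant, and the periods of $F\,dq/q$ on $H^+$ are given by intersection with $x$, then the second says that $\mu(x)=\rho(F)$.

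\subsection{}
For a newform $f$ of level $N_f\mid l$, let $\SSS_f$ be the span of the $f(d\tau)$ with $d\mid l/N_f$. Let $L^{(d)}(f,s)$ be $L(f,s)$ with the Euler factors at the primes dividing $d$ removed, and put
\[
L^*(f)=\prod_{d\mid l/N_f}L^{(d)}(f,1).
\]
Thus $L^*(f)=L(f,1)$ if $N_f=l$. The Hecke parameters at $p$ have absolute value less than $p$, so $L^*(f)$ vanishes only if $L(f,1)$ does.

\begin{proposition}\label{det}
The map $\rho$ preserves $\SSS_f$, and its determinant there is $L^*(f)$. In particular the image of $\rho$ is all of $\SSS^0(l)$, as suggested in \cite[Remark 4.6]{BG2}.
\end{proposition}

\begin{proof}
Let $\TT$ be the ring of operators on $\SSS(l)$ generated by all the $T_j$. The functional $L(\,\cdot\,,1)$ has the form $F\mapsto a_1(F|T)$ for some $T\in\TT\otimes\CC$, and then $\rho=T$. So $\rho$ preserves $\SSS_f$, and acts on a normalized eigenform $F$ of $\TT$ by $L(F,1)$.

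The space $\SSS_f$ is a tensor product indexed by the prime powers $p^r\,\|\,l/N_f$. Let $(1-\alpha p^{-s})^{-1}(1-\beta p^{-s})^{-1}$ be the Euler factor of $f$ at $p$, where $\alpha$ and $\beta$ may be zero. The tensor factor at $p$ has dimension $r+1$, and $T_p$ acts on it with eigenvalues $\alpha,\beta,0,\dots,0$. An eigenform with eigenvalue $\lambda$ has Euler factor $(1-\lambda p^{-s})^{-1}$, and the product of these $r+1$ factors is the Euler factor of $f$. Hence the latter occurs in $\det\rho$ with exponent $\dim\SSS_f/(r+1)$. This is the number of divisors of $l/N_f$ prime to $p$, so the determinant is $L^*(f)$. If $L(f,1)=0$, then $\rho$ vanishes on $\SSS_f$, which gives the last claim.
\end{proof}

\subsection{}
Let $\Phi$ be a Galois stable set of newforms of levels dividing $l$. Let $\pr$ be the projection onto $\SSS_\Phi=\bigoplus_{f\in\Phi}\SSS_f$. Attached to $\Phi$ are an abelian subvariety $A\subset J$ and a quotient $J\to B$ with connected kernel. On cusp forms, $\pr$ is restriction of differentials to $A$.

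Let $y_i$ be a basis of $H_1(A,\ZZ)^+$. If $\Lambda'\subset\SSS_{\Phi,\RR}$ is a lattice with basis $F_j$, put
\[
\vol(\Lambda')=\Bigl|\det\Bigl(\int_{y_i}F_j\,\frac{dq}q\Bigr)\Bigr|.
\]
This is the volume of the identity component $A(\RR)^0$ with respect to $\Lambda'$. Finally, let $\kappa$ be the order of the image of the cuspidal subgroup of $J$ in $B(\CC)/B(\RR)^0$.

\begin{theorem}\label{volume}
Suppose that $L(f,1)\neq0$ for all $f\in\Phi$. Then the forms $\pr(t_at_b)$ with $\gcd(a,b,l)=1$ generate a lattice $\Lambda_\Phi$ of full rank in $\SSS_{\Phi,\RR}$, and
\[
\kappa\cdot\vol(\Lambda_\Phi)=\vol\bigl(\pr\mu(H)\bigr)=\prod_{f\in\Phi}|L^*(f)|.
\]
If all $f\in\Phi$ have level $l$, then the condition on $(a,b)$ can be dropped, and the product is $|L(A,1)|$.
\end{theorem}

\begin{proof}
For $x\in H$, let $F_x\in\SSS(l)_\RR$ be the form with $\int_yF_x\,dq/q=x\cdot y$ for all $y\in H^+$. The intersection product is unimodular, and $H_1(A,\ZZ)^+$ is saturated in $H$. So the forms $\pr F_x$ make up the lattice dual to $H_1(A,\ZZ)^+$, which has volume one. By Theorem~\ref{key} we have $\mu(x)=\rho(F_x)$. Proposition~\ref{det} now gives the second equality.

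The same description shows that $\pr\mu$ factors through an injective map on $H_1(B,\RR)/H_1(B,\RR)^+$. The quotient of this space by the image of $H$ is $B(\CC)/B(\RR)^0$. The image of $\widetilde H$ in that quotient is the image of the cuspidal subgroup. Hence $\pr\mu(H)$ has index $\kappa$ in $\Lambda_\Phi=\pr\mu(\widetilde H)$.

If $d=\gcd(a,b,l)>1$, then $t_at_b$ is a lift from level $l/d$. This proves the last claim.
\end{proof}

\subsection{}
Let $\mm\subset\TT$ be a maximal ideal of residue characteristic $p\nmid2l$ whose Galois representation is irreducible. Then the completion $H^+_\mm$ is free of rank one over $\TT_\mm$ \cite[Theorem 2.1 and Corollary 1]{Wiles}. The cuspidal subgroup has no $\mm$-part, so we can write $e=\mathcal Ly$, with $y$ a generator and $\mathcal L\in\TT_\mm$. The eigenvalue of $\mathcal L$ on a newform $f$ of level $l$ is $L(f,1)$ divided by the canonical period of $f$.

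\begin{corollary}
The projections of the $t_at_b$ with $\gcd(a,b,l)=1$ generate, over $\ZZ_p$, the submodule $\mathcal L\cdot\SSS(l)_{\ZZ,\mm}$. In particular they generate $\SSS(l)_{\ZZ,\mm}$ if and only if $\mathcal L\not\equiv0\bmod\mm$.
\end{corollary}

\begin{proof}
At $\mm$ we may replace $\widetilde H$ by $H$. By unimodularity, the series $\sum(x\cdot T_jy)q^j$ with $x\in H\otimes\ZZ_p$ make up $\Hom(\TT_\mm,\ZZ_p)=\SSS(l)_{\ZZ,\mm}$. Now apply $\mathcal L$ and use Theorem~\ref{key}.
\end{proof}

\section{Integral toric forms of prime level}\label{prime}

\subsection{}
From now on $l\geq5$ is prime, and we omit it from the notation. Put $n=(l-1)/2$. Sums over $a$ or $b$ run from $1$ to $n$.

The forms $t_1,\dots,t_n$ are a basis of the weight one Eisenstein series on $\Gamma_1(l)$. Their coefficients at $q,\dots,q^n$ form a unitriangular matrix. So the lattice $V$ that they span consists of the Eisenstein series whose nonconstant coefficients are integers. Let $V_1\subset V$ be the sublattice on which the constant term is also an integer.

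\begin{definition}
The \emph{toric lattice} $\Lambda\subset\MMM_\ZZ$ is the group generated by the products of two elements of $V_1$.
\end{definition}

Let $P=\Sym^2V$ and $P_1=\Sym^2V_1\subset P$. To distinguish formal products from products of series, we write $x_a$ for $t_a$ when working in $P$. The modular form given by $Q\in P$ is denoted by $Q(t)$.

The constant term of each $t_a$ has order $2l$ in $\QQ/\ZZ$. Hence for $a\geq2$ we can write $x_a=k_ax_1+y_a$, with $y_a\in V_1$ and $k_a$ prime to $2l$. If $V'$ is the span of the $y_a$, then $V=\ZZ x_1\oplus V'$ and
\begin{equation}\label{P1}
P_1=4l^2\ZZ x_1^2\oplus2l\,x_1V'\oplus\Sym^2V'.
\end{equation}

\begin{lemma}\label{integral}
Let $Q\in P$. Then $Q(t)$ has integer coefficients if and only if $Q\in P_1$.
\end{lemma}

\begin{proof}
One direction is clear. For the other, we may assume $Q=\lambda x_1^2+x_1z$ with $z\in V'$. Let $c_1$ be the constant term of $t_1$. Modulo $\ZZ$, the nonconstant coefficients of $Q(t)$ are those of $c_1(2\lambda t_1+z)$. If they are integers, then $2\lambda x_1+z\in2lV$, and so $z\in2lV'$. The constant term of $Q(t)$ is then $\lambda c_1^2$ modulo $\ZZ$, so $4l^2\mid\lambda$.
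\end{proof}

\subsection{}
Put $\epsilon_a=\delta_a+\delta_{-a}$, and let $B_2(x)=x^2-x+\frac16$. For $a\not\equiv0$, consider the weight two Eisenstein series
\begin{align*}
\wp_a&=\frac1{12}+\sum_{m,k\geq1}m\bigl(\epsilon_a(k)-2\delta_0(k)\bigr)q^{mk},\\
u_a&=-\frac12B_2\Bigl(\Bigl\{\frac al\Bigr\}\Bigr)+\frac1l\sum_{m,k\geq1}k\,\epsilon_a(k)\,q^{mk}.
\end{align*}
The first is $(2\pi\ii)^{-2}$ times the Weierstrass function of $\ZZ+l\tau\ZZ$, evaluated at $a\tau$. These series span $\EEE$, and the only relation among them is $\sum\wp_a=l\sum u_a$. We have the classical identities
\begin{equation}\label{identities}
t_a^2=\wp_a-2u_a,\qquad t_at_b+t_bt_c+t_ct_a=u_a+u_b+u_c,
\end{equation}
where $a,b,c$ are nonzero modulo $l$ and have sum zero. They are the Fricke transforms of the identities in \cite[Propositions 3.7 and 3.8]{BG2}.

\begin{proposition}\label{cuspidal}
The projection of $\Lambda$ to $\SSS$ is $\mu(H)$.
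\end{proposition}

\begin{proof}
Define $\partial\colon P\to V/2V$ by $\partial(x_ax_b)=x_a+x_b$, and let $P'$ be its kernel. A graph in which all degrees are even is a sum of triangles modulo $2$. So $P'$ is generated by the elements
\begin{equation}\label{gens}
x_a^2,\qquad2x_ax_b,\qquad x_ax_b+x_bx_c+x_cx_a,
\end{equation}
where now $a,b,c$ are arbitrary nonzero residues.

Every class in $H$ is represented by a cycle in the graph whose edges are the Manin symbols. If $ab\not\equiv0$, the edge $(a,b)$ joins the cusps labelled $\pm b$ and $\pm a$ among the $n$ cusps of width $l$. Any other edge is the only edge at some cusp of width one, so it occurs in no cycle. Thus $(a,b)\mapsto x_ax_b$ takes cycles into $P'$. The cycles $(a,a)$, $(a,b)-(-a,b)$ and $(a,b)+(b,c)+(c,a)$ go to the generators \eqref{gens}. Therefore $\mu(H)$ consists of the forms $\overline{Q(t)}$ with $Q\in P'$.

Since $t_a^2$ is an Eisenstein series, it remains to prove that $P'=P_1+\sum\ZZ x_a^2$. The $k_a$ are odd, so $\partial$ kills $\Sym^2V'$ and sends $x_1z$ to $z$ for $z\in V'$. Hence
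\[
P'=\ZZ x_1^2\oplus2x_1V'\oplus\Sym^2V'.
\]
By \eqref{P1}, the quotient $P'/(P_1+\ZZ x_1^2)$ is a vector space over $\ZZ/l\ZZ$ with basis the $2x_1y_a$. The class of $x_a^2$ is $2k_ax_1y_a$, and $k_a$ is prime to $l$. So these classes generate the quotient.
\end{proof}

\subsection{}
Let $\EEE^\flat$ be the lattice of Eisenstein series whose nonconstant coefficients are integers. Let $\EEE_1\subset\EEE^\flat$ be the lattice spanned by the $\wp_a$ and the $lu_a$. Let $\nu$ be the order of $(\ZZ/l\ZZ)^\times/\langle-1,2\rangle$. For a function $\phi$ from this group to $\{0,1\}$ with $\phi(1)=0$, put
\[
F_\phi=\frac12\sum_a\phi(a)(\wp_a+lu_a).
\]

\begin{lemma}\label{flat}
The $F_\phi$ are a set of coset representatives for $\EEE_1$ in $\EEE^\flat$. In particular $[\EEE^\flat:\EEE_1]=2^{\nu-1}$. Moreover $[\EEE^\flat:\EEE_\ZZ]=12l$.
\end{lemma}

\begin{proof}
Any $F\in\EEE$ is uniquely of the form $\sum(\alpha_a\wp_a+\beta_alu_a)$ with $\alpha_1=0$. We regard $\alpha$ and $\beta$ as even functions on $(\ZZ/l\ZZ)^\times$, and compute modulo $\ZZ$.

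Suppose $F\in\EEE^\flat$. The coefficient of $q$ gives $\beta_1\equiv0$. For a prime $p\equiv\pm a\bmod l$, the coefficient of $q^p$ then gives $\alpha_a+p\beta_a\equiv0$. By Dirichlet's theorem, the differences of the odd primes $p\equiv\pm a$ have greatest common divisor $2$. Hence $2\beta\equiv0$ and $\alpha\equiv\beta$.

Under these two conditions,
\[
a_j(F)\equiv\sum_{mk=j,\ l\nmid k}(m+k)\alpha_k .
\]
This vanishes for odd $j$. For $j=2^ij'$ with $i\geq1$ and $j'$ odd, it is the sum of $\alpha_k+\alpha_{2^ik}$ over the divisors $k$ of $j'$ prime to $l$. These sums all vanish if and only if $\alpha_{2a}\equiv\alpha_a$ for all $a$. This proves the first claim.

The constant terms of $\wp_a$, $lu_a$ and $\frac12(\wp_a+lu_a)$ are
\[
\frac1{12},\qquad\frac{6a(l-a)-l^2}{12l},\qquad\frac{3a(l-a)-ln}{12l}.
\]
So the constant term maps $\EEE^\flat$ onto $\frac1{12l}\ZZ/\ZZ$, with kernel $\EEE_\ZZ$.
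\end{proof}

\begin{proposition}\label{eisenstein}
The lattice $\Lambda$ contains $\EEE_\ZZ$.
\end{proposition}

\begin{proof}
Let $F\in\EEE_\ZZ$, and suppose $F\in F_\phi+\EEE_1$. By Lemma~\ref{integral} it is enough to write $F$ as an integer combination of the $t_at_b$.

Applying \eqref{identities} to $(a,a,-2a)$ gives $2t_at_{2a}=\wp_a-4u_a-u_{2a}$. Hence
\[
\sum_a\phi(a)\,t_at_{2a}=\frac12\sum_a\phi(a)(\wp_a-5u_a).
\]
Subtract this from $F$, and then subtract integer multiples of the $t_a^2$ to remove the $\wp_a$. What remains is a form $\sum b_au_a$ with $b_a\in\ZZ$. Its constant term is $3$-integral, since those of $F$ and of the products are. The constant term of $u_a$ is $\frac1{24}$ plus a $3$-integral number. So $3$ divides $\sum b_a$.

It remains to show that, in the free abelian group on $u_1,\dots,u_n$, the sums $u_a+u_b+u_c$ in \eqref{identities} generate all elements of degree divisible by $3$. In the quotient by these sums we have $u_{a+1}=-u_a-u_1$ for $1\leq a\leq l-2$. So for $1\leq a\leq l-1$ we get $u_a=u_1$ if $a$ is odd and $u_a=-2u_1$ if $a$ is even. Since $u_{l-1}=u_1$, it follows that $3u_1=0$ and that all the $u_a$ are equal.
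\end{proof}

\subsection{}
Let $I\subset\TT$ be the set of finite sums $\sum_{j\geq1}c_jT_j$ such that $c_0,c_1,\dots$ are integers and $\sum_{j\geq0}c_ja_j$ vanishes on $\EEE$. This is the Eisenstein ideal. Following \cite{Mazur}, we call $T\mapsto Te$ the \emph{winding homomorphism}.

\begin{theorem}\label{structure}
Let $l\geq5$ be prime. A form $F\in\MMM_\ZZ$ lies in $\Lambda$ if and only if
\[
\overline F=\sum_{j\geq1}(x\cdot T_je)\,q^j\quad\text{for some }x\in H.
\]
The winding homomorphism maps $I$ into $H$, and $\MMM_\ZZ/\Lambda$ is the cokernel of its transpose. In particular, for every field $k$, the annihilator of $\Lambda$ in $\Hom(\MMM_\ZZ,k)$ is the kernel of $I\otimes k\to H\otimes k$.
\end{theorem}

\begin{proof}
The first statement combines Theorem~\ref{key} with Propositions~\ref{cuspidal} and~\ref{eisenstein}.

The lattice $\MMM_\ZZ$ is saturated in $\ZZ[[q]]$, so the $a_j$ generate its dual. Therefore the pairing $a_1(\overline F|T)$ identifies $\MMM_\ZZ/\EEE_\ZZ$ with $\Hom(I,\ZZ)$. Under this identification, $\Lambda/\EEE_\ZZ$ consists of the maps $T\mapsto x\cdot Te$ with $x\in H$. These maps take integer values, so $Ie\subset H$ by unimodularity. The remaining statements follow.
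\end{proof}

\section{The index of the toric lattice}\label{index}

\subsection{}\label{model}
Let $K=\QQ(\zeta)^+$, with ring of integers $\mathcal O_K$ and different $\dd$. Let $\mathcal X$ be the normalization in $X$ of the $j$-line over $\ZZ$. We use the following standard facts \cite{KM,CES}.
\begin{enumerate}
\item Over $\ZZ[1/l]$, the curve $\mathcal X$ is smooth with geometrically connected fibers.
\item The completion of $\mathcal X$ along the divisor $C$ of cusps has coordinate ring $\ZZ[[q]]^n\times\mathcal O_K[[q^{1/l}]]$. The first $n$ factors belong to the translates of $\infty$ by the diamond operators. The last belongs to the cusp $0$, and the diamond operators act on it through the Galois group of $K$.
\item The fiber at $l$ has two irreducible components. One meets the translates of $\infty$, and the other meets $0$.
\item The singularities of $\mathcal X$ are tame cyclic quotient singularities, and so are rational.
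\end{enumerate}

Let $\omega$ be the relative dualizing sheaf, and put $F|W=l^{-1}\tau^{-2}F(-1/(l\tau))$. Since $\mathcal X$ is normal, regularity of a section of $\omega(C)$ can be tested in codimension one. Hence $F\mapsto F\,dq/q$ identifies $H^0(\mathcal X,\omega(C))$ with
\[
\MMM'=\{F\in\MMM_\ZZ : F|W\in\dd^{-1}[[q]]\}.
\]
The lattice $\MMM_\ZZ$ consists of the sections that are regular away from the second component at $l$. In particular both lattices are stable under the diamond operators, and they agree after inverting $l$.

\begin{lemma}\label{atl}
We have $\SSS_\ZZ\subset\MMM'$ and $[\MMM_\ZZ:\MMM']=l$.
\end{lemma}

\begin{proof}
Identify $\CC$ with $\overline\QQ_l$, and normalize the valuation by $v(l)=1$. For a form $G$, let $v(G)$ be the least valuation of its coefficients. Put $v_0(G)=v(G|S)$, where $S\tau=-1/\tau$. Both $v$ and $v_0$ are additive on products. The condition defining $\MMM'$ is $v(F|W)>-1$.

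We need two auxiliary forms. The first is $U=\eta(\tau)^{2l}/\eta(l\tau)^2$. It has weight $l-1$ on $\Gamma_0(l)$ and no zeros in the upper halfplane. Moreover $U\equiv1\bmod l$ and $v_0(U)=1$.

For the second, let $\xi$ be the Teichm\"uller character. The constant term of $\sum\xi^{-1}(a)t_a$ has valuation $-1$. Dividing by it, we obtain a weight one form $E\equiv1\bmod l$ whose character has order $l-1$. By \eqref{fricke}, the expansion of $E|S$ is a unit multiple of
\[
\Bigl(\sum_{b\bmod l}\xi^{-1}(b)\zeta^b\Bigr)\sum_a\xi(a)\,t_a(\tau/l).
\]
The Gauss sum has valuation $1/(l-1)$, and the second factor has valuation zero because $l>3$. So $v_0(E)=1/(l-1)$.

Now $\MMM_\ZZ\otimes\ZZ_l$ is the direct sum of its eigenspaces for the diamond operators. Let $F$ be an eigenvector with $v(F)=0$, and suppose that
\[
v(F|W)=-1-\frac j{l-1},\qquad j\geq0.
\]
The Galois group of $\QQ_l(\zeta)$ acts on $F|W$ by a character. So some multiple $G$ of $F|W$ has coefficients in $\ZZ_l$ and $v(G)=0$. Since $F|W|S=l^{-1}F(\tau/l)$, we have $v_0(G)=j/(l-1)$.

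Choose $i\geq0$ so that $GE^i$ has trivial character. The Fricke involution on $\Gamma_0(l)$ is defined over $\QQ$, so $r=v_0(GE^i)=(i+j)/(l-1)$ is an integer. Then $G'=GE^iU^{-r}$ is a weakly holomorphic form of weight $2-j$ on $\Gamma_0(l)$, with $G'\equiv G\bmod l$ and $v_0(G')=0$. Its trace to level one is
\[
G'+\sum_{b=0}^{l-1}(G'|S)(\tau+b)\equiv G\bmod l,
\]
because the sum over $b$ produces a factor $l$. Thus $G\bmod l$ is a nonzero holomorphic form of level one and weight $2-j$. This is possible only if $j=2$ and $G$ is constant modulo $l$.

In particular $F$ is not a cusp form, so $\SSS_\ZZ\subset\MMM'$. Also $i\equiv-2\bmod(l-1)$, which determines the eigenspace containing $F$. If $F'$ is a second such form, then $v((F'-\lambda F)|W)>v(F|W)$ for some $\lambda\in\ZZ_l$, and so $F'-\lambda F\in\MMM'\otimes\ZZ_l$. Since also $lF\in\MMM'\otimes\ZZ_l$, the index divides $l$.

Finally, the expansion of the Weierstrass function gives
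\begin{equation}\label{wpzero}
a_0(\wp_a|W)=\frac1l\Bigl(\frac1{12}+\frac{\zeta^a}{(1-\zeta^a)^2}\Bigr).
\end{equation}
Hence $\wp_1-\wp_2$ lies in $\MMM_\ZZ$ but not in $\MMM'$.
\end{proof}

\subsection{}
For an even character $\chi$ modulo $l$, put $B_{2,\chi}=2l\sum_a\chi(a)B_2(a/l)$. Let
\[
h=l\prod_{\chi\neq1}\frac{|B_{2,\chi}|}4 .
\]
This is the order of the subgroup of $J(\QQ)$ generated by differences of rational cusps \cite[Chapter 6]{KL}.

For two lattices of full rank in a vector space, we write $[L:L']$ for the absolute value of the determinant of a map taking $L$ to $L'$. We do not require that $L'\subset L$.

\begin{proposition}\label{congruence}
$[\MMM_\ZZ:\SSS_\ZZ\oplus\EEE_\ZZ]=h^2/2^{\nu-1}$.
\end{proposition}

\begin{proof}
Let $\res F\in\QQ^n\oplus K$ be the vector of residues of $F\,dq/q$ at the cusps. The kernel of $\res$ is the space of cusp forms, so the index to be computed is $[\res\MMM_\ZZ:\res\EEE_\ZZ]$.

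The curve $\mathcal X$ is normal and has a section through its smooth locus. It is therefore cohomologically flat \cite{Raynaud}, and $H^1(\mathcal X,\omega)=\ZZ$ by duality. The residue sequence for $\omega\subset\omega(C)$ shows that
\[
\res\MMM'=R:=\Bigl\{(r,r_0)\in\ZZ^n\oplus\dd^{-1}:\sum r_b+\operatorname{Tr}r_0=0\Bigr\}.
\]
By Lemma~\ref{atl}, $[\res\MMM_\ZZ:R]=l$.

The elements $\theta_b=(\zeta^b+\zeta^{-b}-2)/l$ are the basis of $\dd^{-1}$ dual to the basis $\zeta^b+\zeta^{-b}$ of $\mathcal O_K$. Each has trace $-1$. So $R$ maps onto $\ZZ^n$, and the kernel $R_0$ is spanned by the differences of the $\theta_b$.

Let $\EEE_2$ be the lattice spanned by the $lu_a$ and the differences of the $\wp_a$. It has index $n$ in $\EEE_1$. The residues of the $lu_a$ at the translates of $\infty$ form the matrix $\bigl(-\frac l2B_2(\{ab/l\})\bigr)$. This is a group determinant. Its factors are $(l-1)/24$ and the numbers $-B_{2,\chi}/4$ for $\chi\neq1$, so its absolute value is $nh/(12l)$.

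The differences of the $\wp_a$ have no residues at the translates of $\infty$. From \eqref{wpzero} and the Fourier expansion of $B_2$, the residue of $\wp_a$ at the cusp $0$ is
\[
-\sum_b\frac l2B_2\Bigl(\frac bl\Bigr)\theta_{ab}
\]
plus a constant independent of $a$. So the residues of the differences span a lattice of index $\prod_{\chi\neq1}|B_{2,\chi}/4|=h/l$ relative to $R_0$. It follows that
\[
[R:\res\EEE_2]=\frac{nh^2}{12l^2},\qquad[R:\res\EEE_1]=\frac{h^2}{12l^2}.
\]
By Lemma~\ref{flat}, $[\EEE_1:\EEE_\ZZ]=12l/2^{\nu-1}$. Therefore
\[
[\res\MMM_\ZZ:\res\EEE_\ZZ]=l\cdot\frac{h^2}{12l^2}\cdot\frac{12l}{2^{\nu-1}}=\frac{h^2}{2^{\nu-1}}.\qedhere
\]
\end{proof}

\subsection{}
Let $\Phi$ be the set of all newforms of level $l$ with $L(f,1)\neq0$. It is Galois stable because $e$ is rational. Let $A\subset J$ be the corresponding subvariety.

The curve $X(\RR)$ has $\nu$ components \cite{Snowden}, so $J(\RR)$ has $2^{\nu-1}$ components \cite{GH}. We put
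\[
\Omega=2^{\nu-1}\vol(\pr\SSS_\ZZ).
\]
This is the number of components of $J(\RR)$, times the volume of $A(\RR)^0$ with respect to the integral cusp forms.

\begin{theorem}\label{main}
For every prime $l\geq5$,
\[
[\MMM_\ZZ:\Lambda\oplus\SSS^{>0}_\ZZ]=h^2\,\frac{|L(A,1)|}{\Omega}.
\]
If $L(J,1)\neq0$, then $[\MMM_\ZZ:\Lambda]$ is the order of the Tate--Shafarevich group of $J_1(l)$ predicted by the Birch and Swinnerton-Dyer conjecture.
\end{theorem}

\begin{proof}
By Proposition~\ref{eisenstein} we may compute the index after projecting to $\SSS$. By Proposition~\ref{cuspidal} it is then
\[
[\overline{\MMM_\ZZ}:\SSS_\ZZ]\cdot[\SSS_\ZZ:\mu(H)\oplus\SSS^{>0}_\ZZ]
=[\MMM_\ZZ:\SSS_\ZZ\oplus\EEE_\ZZ]\cdot[\pr\SSS_\ZZ:\mu(H)].
\]
The first factor is $h^2/2^{\nu-1}$ by Proposition~\ref{congruence}. The second is $|L(A,1)|/\vol(\pr\SSS_\ZZ)$ by Theorem~\ref{volume}. This proves the formula.

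Now suppose $A=J$. The curve $\mathcal X$ has rational singularities and a section, so the N\'eron differentials of $J$ are the sections of $\omega$ (see \cite{Raynaud}). By Lemma~\ref{atl} these form the lattice $\SSS_\ZZ$. Thus $\Omega$ is the N\'eron volume of $J(\RR)$.

The Tamagawa number of $J$ at $l$ is one \cite{CES}. When $L(J,1)\neq0$, the group $J(\QQ)$ is generated by differences of rational cusps (\cite[\S6]{CES}, completed for $l=29$ in \cite{DKSS}), so it has order $h$. The predicted order of the Tate--Shafarevich group is therefore $h^2|L(J,1)|/\Omega$.
\end{proof}

\begin{remark}
The normalizations can be checked by hand for $l=11$. The functional
\[
79a_1-14a_2-81a_3-70a_4-21a_5+15a_6+28a_7+21a_8+10a_9+3a_{10}
\]
vanishes on $\EEE$. It takes the value $-25$ on the newform $f$ and the value $-1$ on $t_1t_3$. So $\overline{t_1t_3}=f/25$, in agreement with the known value $L(J_1(11),1)/\Omega=1/25$. Here $h=5$, and $\Lambda=\MMM_\ZZ$.
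\end{remark}

\begin{remark}
The case $A=J$ occurs for $l\leq31$ and for $l=41,47,59,71$ \cite{CES}. For all other primes the index formula concerns a proper subvariety of $J$. In every case it is an identity with an $L$-value: we do not prove the Birch and Swinnerton-Dyer formula, and we construct no map between $\MMM_\ZZ/\Lambda$ and a Tate--Shafarevich group.
\end{remark}

\begin{remark}
For composite $l$, Theorem~\ref{complete} determines the toric forms over $\CC$, and Theorem~\ref{volume} gives an exact formula modulo Eisenstein series. We have not proved an analogue of Theorem~\ref{main} at these levels. It would have to account for the Eisenstein congruences and for the products with $\gcd(a,b,l)>1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} A. Agashe and W. Stein, \emph{Visible evidence for the Birch and Swinnerton-Dyer conjecture for modular abelian varieties of analytic rank zero}, Math. Comp. \textbf{74} (2005), 455--484.

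\bibitem{BG1} L. A. Borisov and P. E. Gunnells, \emph{Toric varieties and modular forms}, Invent. Math. \textbf{144} (2001), 297--325.

\bibitem{BG2} L. A. Borisov and P. E. Gunnells, \emph{Toric modular forms and nonvanishing of $L$-functions}, J. Reine Angew. Math. \textbf{539} (2001), 149--165.

\bibitem{BG3} L. A. Borisov and P. E. Gunnells, \emph{Toric modular forms of higher weight}, J. Reine Angew. Math. \textbf{560} (2003), 43--64.

\bibitem{Br} R. Branchereau, \emph{Theta correspondence and the Borisov--Gunnells relations}, arXiv:2602.01473.

\bibitem{CES} B. Conrad, B. Edixhoven and W. Stein, \emph{$J_1(p)$ has connected fibers}, Doc. Math. \textbf{8} (2003), 331--408.

\bibitem{DKSS} M. Derickx, S. Kamienny, W. Stein and M. Stoll, \emph{Torsion points on elliptic curves over number fields of small degree}, Algebra Number Theory \textbf{17} (2023), 267--308.

\bibitem{DN} M. Dickson and M. Neururer, \emph{Products of Eisenstein series and Fourier expansions of modular forms at cusps}, J. Number Theory \textbf{188} (2018), 137--164.

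\bibitem{GH} B. Gross and J. Harris, \emph{Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 157--182.

\bibitem{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton University Press, 1985.

\bibitem{KhM} K. Khuri-Makdisi, \emph{Moduli interpretation of Eisenstein series}, Int. J. Number Theory \textbf{8} (2012), 715--748.

\bibitem{KL} D. Kubert and S. Lang, \emph{Modular units}, Springer, 1981.

\bibitem{Mazur} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem{Ohta} M. Ohta, \emph{Eisenstein ideals and the rational torsion subgroups of modular Jacobian varieties}, J. Math. Soc. Japan \textbf{65} (2013), 733--772.

\bibitem{RX} M. Raum and J. Xia, \emph{All modular forms of weight $2$ can be expressed by Eisenstein series}, Res. Number Theory \textbf{6} (2020).

\bibitem{Raynaud} M. Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES \textbf{38} (1970), 27--76.

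\bibitem{Serre} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Lecture Notes in Math. \textbf{350}, Springer, 1973, 191--268.

\bibitem{Snowden} A. Snowden, \emph{Real components of modular curves}, arXiv:1108.3131.

\bibitem{Wiles} A. Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. \textbf{141} (1995), 443--551.

\end{thebibliography}

\end{document}
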